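\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{d}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{On the geometry of subsemigroups in limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alonso, Antol\'in, Brum and Rivas proved that non-abelian limit groups, and the other members of a family $\fH$, have the Hucha property: none of their positive cones is coarsely connected. We extend this theorem from positive cones to all subsemigroups. If $S$ is a subsemigroup other than a subgroup of finite index, and $H$ is a finitely generated subgroup of infinite index, then every bounded neighbourhood of $S$ fails to connect some two cosets of $H$. Moreover, $S$ cannot both be coarsely connected and accumulate on the whole boundary. This holds in every finitely generated group obtained from a group with infinitely many ends by amalgams and HNN extensions over groups without non-abelian free subgroups. It fails once free edge groups of rank two are allowed, even for a left-orderable group with positive first $\ell^2$-Betti number. As applications, we determine when a coarsely connected non-commutative subsemigroup of a limit group is a group, and we show that the Hucha property does not pass to subgroups of finite index.
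\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group with a word metric. A subsemigroup $S$ of $G$ defines a left-invariant preorder, in which $g\preceq h$ if $g^{-1}h\in S\cup\{1\}$. When $G=S\sqcup S^{-1}\sqcup\{1\}$ this is a total order, and $S$ is called a {\it positive cone}. An {\it $r$-path} is a finite sequence whose consecutive terms are at distance at most $r$. A subset of $G$ is {\it $r$-connected} if any two of its points are joined by an $r$-path inside it, and {\it coarsely connected} if this holds for some $r$.

Alonso, Antol\'in, Brum and Rivas \cite{AABR} call a left-orderable group {\it Hucha} if none of its positive cones is coarsely connected. It is {\it Hucha with respect to} a subgroup $H$ if, in addition, for each positive cone $P$ and each $r$, some two left cosets of $H$ cannot be joined inside the $r$-neighbourhood of $P$. Their main result \cite[Theorem 1.8]{AABR} is that all groups in a family $\fH$ are Hucha. This family is generated from the non-abelian free groups of finite rank by three operations: taking free products, passing to a non-abelian finitely generated subgroup, and forming $L*_CA$, where $C$ is a cyclic centralizer in $L$ and $A$ is free abelian of finite rank. It contains the non-abelian limit groups and the non-abelian finitely generated subgroups of free $\Q$-groups. Their proof gives the Hucha property with respect to cyclic centralizers and, for free groups, with respect to all finitely generated subgroups of infinite index.

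That proof depends on the order being total. Totality provides large balls of negative elements, and it guarantees that a positive cone meets each edge group in a positive cone. Neither fact is available for a general subsemigroup. The purpose of this paper is to show that the theorem is nevertheless true for all of them.

The free group indicates what to expect. Suppose that $S$ is a coarsely connected subsemigroup of a non-abelian free group $G$, and that it accumulates on every end. Then each translate $gS$ has to cross a fixed finite ball $F$, so every element of $G$ lies below an element of $F$. A maximal element of $F$ is therefore maximal in $G$. This forces $S$ to be a subgroup, and its index is at most $|F|$. The closest earlier result is due to Kielak \cite{Kielak}, who proved that a group with infinitely many ends is never of the form $SS^{-1}$ for a proper finitely generated subsemigroup $S$.

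We will reach the same conclusion in a family where most groups have one end. Call a group {\it small} if it has no non-abelian free subgroup. A {\it small extension} of a group $A$ is an amalgam $A*_CB$ or an HNN extension $A*_C$ with $C$ small. There is no condition on $B$, and $C$ need not be finitely generated.

\begin{defi}
We denote by $\fK$ the family of groups obtained from a finitely generated group with infinitely many ends by finitely many small extensions.
\end{defi}

Adding one edge at a time, we see that $\fK$ contains the fundamental group of any finite graph of groups with small edge groups and at least one vertex group in $\fK$. It also contains $\fH$ (Proposition \ref{prop:H}).

If $G$ is hyperbolic relative to a finite family of proper subgroups, we write $\partial G$ for its Bowditch boundary \cite{Bowditch}, and $\Lambda(Y)\subseteq\partial G$ for the set of accumulation points of $Y\subseteq G$. The family may be empty, and then $\partial G$ is the Gromov boundary. Our main result is the following.

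\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group in $\fK$, for instance a group in $\fH$. Let $S$ be a subsemigroup of $G$ which is not a subgroup of finite index.
\begin{enumerate}
\item For every finitely generated subgroup $H$ of infinite index and every $r\geq1$, there are cosets $g_1H$ and $g_2H$ which are not joined by any $r$-path in the $r$-neighbourhood of $S$.
\item $S$ is not coarsely connected if one of the following holds:
\begin{enumerate}
\item $SS^{-1}=G$;
\item every element of infinite order has a power in $S$ with non-zero exponent;
\item $S\cup S^{-1}$ contains an infinite conjugacy class;
\item $G$ is relatively hyperbolic and $\Lambda(S)=\partial G$.
\end{enumerate}
\end{enumerate}
\end{thm}

Both conditions on the index are necessary in item 1. A large neighbourhood of a subgroup of finite index is all of $G$, and a large ball meets all the cosets of such a subgroup. In item 2, condition (a) says that the preorder is directed, while (c) applies to cones of bi-invariant partial orders. For normal subgroups of limit groups, case (c) is a theorem of Bridson and Howie \cite{BH}.

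Positive cones satisfy (b), so we obtain a stronger form of \cite[Theorem 1.8]{AABR}.

\begin{cor}
Every finitely generated left-orderable group in $\fK$, and in particular every group in $\fH$, is Hucha with respect to each of its finitely generated subgroups of infinite index.
\end{cor}

Subsemigroups that are finitely generated, or described by a regular language, are coarsely connected \cite[Proposition 7.2]{AABR}, and so are their inverses. Hence case (a) extends Kielak's theorem.

\begin{cor}
Let $G\in\fK$ be finitely generated and let $S$ be a finitely generated or regular subsemigroup. If $G=SS^{-1}$ or $G=S^{-1}S$, then $S=G$.
\end{cor}

Limit groups are hyperbolic relative to their maximal non-cyclic abelian subgroups \cite{Dahmani}, and for them we get an exact criterion.

\begin{thm}\label{thm:limit}
Let $S$ be a coarsely connected, non-commutative subsemigroup of a limit group. The following are equivalent:
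\begin{enumerate}
\item[(i)] $S$ is a subgroup;
\item[(ii)] $sS\cap tS\neq\emptyset$ for all $s,t\in S$;
\item[(iii)] $\Lambda(S^{-1})\subseteq\Lambda(S)$.
\end{enumerate}
\end{thm}

Condition (iii) comes from the work of Jacques and Short \cite[Theorem 15.2]{JS}. They proved that it implies (i) for finitely generated semidiscrete semigroups of isometries of the hyperbolic plane with $|\Lambda(S^{-1})|\neq1$.

It is observed in \cite{AABR} that one consequence of the Hucha property for limit groups, the emptiness of the BNS invariant, also follows from the positivity of their first $\ell^2$-Betti number. One might hope that this positivity accounts for Theorem \ref{thm:main} too. The next example shows that it does not, and that the restriction to small edge groups is sharp.

\begin{prop}\label{prop:sharp}
There is a left-orderable group $G$ with positive first $\ell^2$-Betti number, obtained from a free group of rank six by four HNN extensions over free groups of rank two, with the following property. It has a coarsely connected subsemigroup $S$ such that $1\notin S$, $SS^{-1}=G$, and $S$ meets every left coset of some cyclic subgroup.
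\end{prop}

We do not characterize all the groups that satisfy the conclusions of Theorem \ref{thm:main}. We do settle a question left open in \cite[Section 4.1]{AABR}.

\begin{prop}\label{prop:index}
There is a Hucha group with a subgroup of index two which is not Hucha.
\end{prop}

As in \cite{AABR}, the proof of the main theorem pushes paths into a vertex group by replacing their excursions with paths along edge groups. For half-spaces of characters, the corresponding analysis of graphs of groups is due to Cashen and Levitt \cite{CL}. There are two new ingredients. The first is Lemma \ref{lem:cyclic}, which replaces totality: if every translate of $S$ comes close to a cyclic subgroup, then the parts of these translates near that subgroup are uniformly coarsely connected. The second is Proposition \ref{prop:tame}, which rearranges a sequence of small extensions into one with virtually cyclic edge groups.

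Section \ref{sec:basics} contains the facts on subsemigroups that we need, and Section \ref{sec:trees} the passage to a vertex group. In Section \ref{sec:family} we study the family $\fK$ and prove Theorems \ref{thm:main} and \ref{thm:limit}. The two examples are built in Section \ref{sec:examples}.

\section{Notation and basic facts}\label{sec:basics}

We write $\dist$ for the left-invariant word metric of $G$ and $B_r$ for the ball of radius $r$ about the identity. The $r$-neighbourhood of $Y\subseteq G$ is then $YB_r$. Subgroups carry the restriction of $\dist$.

In this section and the next, $S$ is a submonoid of $G$ and $\preceq$ is its preorder. Thus $gS$ is the set of elements above $g$. A subset $W\subseteq G$ is {\it cofinal} if it meets $gS$ for every $g\in G$. We say that $S$ is {\it Ore} if $sS\cap tS\neq\emptyset$ for all $s,t\in S$. Equivalently, any two elements of $G$ with a common lower bound have a common upper bound. In this case $S^{-1}S\subseteq SS^{-1}$, so $SS^{-1}$ is the subgroup generated by $S$.

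\begin{lem}\label{lem:finite}
If some finite set $F$ is cofinal, then $S$ is a subgroup of finite index.
\end{lem}

\begin{proof}
Let $x$ be maximal in $F$, meaning that $x\preceq y\in F$ implies $y\preceq x$. Given $s\in S$, there is $y\in F$ with $x\preceq xs\preceq y$. Then $xs\preceq x$, that is, $s^{-1}\in S$. So $S$ is a subgroup, and each of its left cosets meets $F$.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $W=\gen{c}F$, where $c\in G$ and $F\subseteq G$ is finite.
\begin{enumerate}
\item If $W$ meets $sS$ for every $s\in S$, then $S$ is Ore.
\item If $W$ is cofinal, there is $\rho$ such that $gS\cap W$ is $\rho$-connected for every $g\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the orbits of $\gen c$ in $W$ {\it strands}. Write $L\leq L'$ if some point of the strand $L$ lies below a point of the strand $L'$. By left-invariance, every point of $L$ then does. This is a preorder on a finite set, so every point of $W$ lies below a point of a maximal strand.

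To show 1, choose $x\succeq1$ in a maximal strand $L$, and let $s,t\in S$. The element $xs$ belongs to $S$, so it lies below a point of some strand $L'$. Then $L\leq L'$, and maximality gives $L'\leq L$. Hence $xs\preceq c^nx$ for some $n\in\Z$. In the same way $xt\preceq c^mx$ for some $m$. In particular $x\preceq c^nx$ and $x\preceq c^mx$. Multiplying these inequalities on the left by $c^m$ and $c^n$ respectively, we see that $c^{n+m}x$ is above both $xs$ and $xt$. So $sS\cap tS\neq\emptyset$.

To show 2, let $L$ be a strand and $x\in L$. The set
$$M_L=\{n\in\Z\mid x\preceq c^nx\}$$
is a submonoid of $\Z$, and is therefore finitely generated. Neither $M_L$ nor $\dist(x,c^nx)$ depends on the choice of $x\in L$. As there are finitely many strands, we can choose $\rho$ with the following properties.
\begin{itemize}
\item If $x\preceq z$ lie in the same strand, an increasing $\rho$-path in that strand goes from $x$ to $z$.
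\item If $L\leq L'$, each point of $L$ lies below a point of $L'$ at distance at most $\rho$ from it.
\end{itemize}
Let $y,y'\in gS\cap W$. By item 1 they have a common upper bound, which by cofinality can be taken in a maximal strand $L$. So there are $x,x'\in L$ with $y\preceq x$, $y'\preceq x'$, $\dist(y,x)\leq\rho$ and $\dist(y',x')\leq\rho$. The points $x$ and $x'$ lie in $gS$, so they also have a common upper bound $z$. By cofinality and the maximality of $L$, we can take $z\in L$. Now $x$ and $x'$ are joined to $z$ by increasing $\rho$-paths in $L$, and these stay in $gS$. Thus $y$ and $y'$ are joined by a $\rho$-path in $gS\cap W$.
\end{proof}

\section{Groups acting on trees}\label{sec:trees}

Trees are simplicial and actions have no inversions; see \cite{Serre} for Bass--Serre theory. An action is {\it of general type} if it preserves no vertex, no end and no line. A group with such an action contains a non-abelian free subgroup. If the action is also minimal, the tree is the union of the axes of the loxodromic elements.

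Throughout this section $K$ is a subgroup of $G$ acting on a tree $T$, and $v$ is a vertex of $T$. We assume that the action is minimal and of general type, with finitely many orbits of edges and with virtually cyclic (possibly finite) edge stabilizers.

\subsection{Half-spaces and walls}

For an oriented edge $e$, let $\bar e$ be the opposite edge, and let $T_e$ be the component of the complement of the open edge $e$ towards which $e$ points. We call $T_e$ a {\it half-tree} and
$$\cC_e=\{k\in K\mid kv\in T_e\}$$
a {\it half-space}. Note that $K=\cC_e\sqcup\cC_{\bar e}$ and $k\cC_e=\cC_{ke}$. The following lemma is standard; compare \cite[Proposition 5.3]{AABR}.

\begin{lem}\label{lem:half}
\begin{enumerate}
\item For any oriented edges $e,f$ there is $k\in K$ with $kT_e\subseteq T_f$.
\item If a subgroup $H\leqslant K$ misses some half-space, then every half-space contains a left coset of $H$. This is the case when $H$ is virtually cyclic.
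\end{enumerate}
\end{lem}

\begin{proof}
The edge $e$ lies on the axis of an element $h$ that translates in the direction of $e$. The half-trees $h^nT_e$ shrink to an end $\xi$ as $n\to\infty$. In the same way, a sequence of translates of $T_{\bar f}$ shrinks to an end $\eta$. As $K$ fixes no end, we may translate the first sequence so that $\xi\neq\eta$. Then a translate of $T_e$ is disjoint from a translate of $T_{\bar f}$, which gives 1.

If $H$ misses $\cC_{\bar e}$, then $H\subseteq\cC_e$ and 1 applies. If $H$ is virtually cyclic, then $Hv$ stays at bounded distance from a vertex or a line. Since $T$ has more than two ends, $Hv$ misses a half-tree.
\end{proof}

Fix $r\geq1$. Let $\mathcal E$ be the finite set of edges, with both orientations, that lie on the segments $[v,xv]$ for $x\in K\cap B_r$. The {\it $r$-wall} of an edge $e$ is
$$W_e=\{k\in K\mid k^{-1}e\in\mathcal E\}.$$
We have $W_{ke}=kW_e$. The set $W_e$ is a finite union of right cosets of the stabilizer $K_e$, so it has the form $\gen cF$ with $F$ finite. If $e$ separates $kv$ from $k'v$, then $k^{-1}e$ lies on $[v,k^{-1}k'v]$. Therefore
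\begin{equation}\label{eq:wall}
k\in\cC_e,\quad k'\in\cC_{\bar e},\quad \dist(k,k')\leq r\qquad\Longrightarrow\qquad k,k'\in W_e.
\end{equation}

\subsection{Passing to a vertex group}

The intersection of $S$ with a vertex group may be trivial. For this reason we keep the monoid $S\subseteq G$ fixed and follow the neighbourhoods of all its translates.

\begin{defi}
Let $\mathcal F$ be a family of subsets of a subgroup $A\leqslant G$. We say that $S$ {\it links $\mathcal F$ in $A$} if there is $r\geq 1$ such that, for all $g\in G$ and all $Y,Y'\in\mathcal F$, some $r$-path in $A\cap gSB_r$ goes from $Y$ to $Y'$.
\end{defi}

The next proposition plays the role of \cite[Lemma 5.11]{AABR}.

\begin{prop}\label{prop:descent}
Suppose that $S$ links the half-spaces in $K$, and let $e$ be an edge with origin $v$.
\begin{enumerate}
\item There is a finite set $F\subseteq G$ such that $K_eF$ is cofinal.
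\item $S$ links the left cosets of $K_e$ in $K_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be the constant given by the hypothesis. For each edge $f$, put $\widehat W_f=W_fB_r$, where $W_f$ is the $r$-wall. For every $g\in G$, an $r$-path in $K\cap gSB_r$ goes from $\cC_f$ to $\cC_{\bar f}$. It meets $W_f$ by \eqref{eq:wall}, so $gS$ meets $\widehat W_f$. This proves 1.

By Lemma \ref{lem:cyclic}, there is $\rho\geq3r$ such that all the sets $gS\cap\widehat W_f$ are non-empty and $\rho$-connected. One constant serves for all edges, because there are finitely many orbits and
$$gS\cap\widehat W_{kf}=k\,(k^{-1}gS\cap\widehat W_f).$$
The edges with origin $v$ fall into finitely many $K_v$-orbits, with representatives $e=e_1,\dots,e_m$. Choose $R\geq r$ such that $\widehat W_{e_i}\subseteq K_{e_i}B_R$ for all $i$. Then
\begin{equation}\label{eq:near}
\widehat W_{ae_i}\subseteq aK_{e_i}B_R\subseteq K_vB_R\qquad\text{for all }a\in K_v.
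\end{equation}

Fix $g\in G$ and $a,a'\in K_v$. Take an $r$-path $k_0,\dots,k_n$ in $K\cap gSB_r$ from $\cC_{ae}$ to $\cC_{a'e}$, and points $s_j\in gS$ with $\dist(s_j,k_j)\leq r$. The group $K$ is partitioned into $K_v$ and the half-spaces $\cC_f$, where $f$ has origin $v$. Using this partition, define
$$Y_j=\begin{cases}\{s_j\}&\text{if }k_j\in K_v,\\ gS\cap\widehat W_f&\text{if }k_j\in\cC_f.\end{cases}$$
Each $Y_j$ is a non-empty $\rho$-connected subset of $gS\cap K_vB_R$. If $k_j$ and $k_{j+1}$ lie in the same $\cC_f$, then $Y_j=Y_{j+1}$. Otherwise \eqref{eq:wall} shows that $s_j\in Y_j$ and $s_{j+1}\in Y_{j+1}$, and these two points are at distance at most $3r$. Hence the union of the $Y_j$ is $\rho$-connected.

Take a $\rho$-path in this union from $Y_0$ to $Y_n$. By \eqref{eq:near}, we can move each of its points a distance at most $R$ into $K_v$, with the first going into $aK_e$ and the last into $a'K_e$. The result is a $(\rho+2R)$-path in $K_v\cap gSB_R$. The constants do not depend on $g$, $a$ or $a'$, which proves 2.
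\end{proof}

\section{The family $\fK$}\label{sec:family}

\subsection{Tame splittings}

We now show that groups in $\fK$ can be taken apart along virtually cyclic subgroups, so that Proposition \ref{prop:descent} applies at each step. The moves we use, sliding edges and enlarging edge groups, are familiar from JSJ theory; compare the trees of cylinders of Guirardel and Levitt \cite{GL}. In this subsection groups need not be finitely generated.

An infinite virtually cyclic subgroup $E$ of a group $V$ is {\it absorbing} if it contains every small subgroup of $V$ that has infinite intersection with it. A subgroup $D\leqslant V$ {\it avoids} $E$ if $D\cap gEg^{-1}$ is finite for all $g\in V$. So when $E$ is absorbing, a small subgroup either avoids $E$ or is conjugate into $E$.

An absorbing subgroup is almost malnormal. Indeed, if $E\cap gEg^{-1}$ is infinite, then $E$ contains $gEg^{-1}$ and $g^{-1}Eg$. Hence $g$ normalizes $E$, the group $\gen{E,g}$ is small, and $g\in E$.

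\begin{defi}
A {\it tame splitting of depth $0$} is a non-trivial one-edge splitting, over a finite subgroup, of a group which is not virtually cyclic.

Suppose that $V$ has a tame splitting of depth $n$ and that $E$ is absorbing in $V$. A {\it tame splitting of depth $n+1$} is either an amalgam $V*_EU$ with $U\neq E$, or an HNN extension of $V$ conjugating $E$ to a subgroup $E'\leqslant V$ that avoids $E$.
\end{defi}

\begin{lem}\label{lem:acyl}
Let $T$ be the Bass--Serre tree of a tame splitting of a group $A$. The action is minimal, of general type, and has finite kernel. Every small subgroup of $A$ either fixes a vertex of $T$ or lies in an absorbing subgroup of $A$.
\end{lem}

\begin{proof}
We claim that the pointwise stabilizers of segments of length three are finite, of bounded order. In depth $0$ this is clear. In positive depth, look at the endpoint of the middle edge that corresponds to the inclusion $E\leqslant V$. Up to conjugation, the stabilizer lies in $E\cap gEg^{-1}$ with $g\in V\setminus E$, or in $E\cap gE'g^{-1}$ with $g\in V$. These groups are finite, and the finite subgroups of $E$ have bounded order. The claim follows. In particular the kernel is finite.

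Let $D\leqslant A$ fix no vertex. If $D$ preserves a line, it acts on it with finite kernel. If $D$ fixes an end, its elliptic elements form a normal subgroup with cyclic quotient. This subgroup is an increasing union of stabilizers of rays, so it is finite by the claim. Hence either $D$ acts with general type, or it is virtually cyclic and contains a loxodromic element. The group $A$ acts minimally and is not virtually cyclic, so it acts with general type.

If $D$ is small, it is virtually cyclic and preserves the axis of some $h\in D$. Let $\widehat D$ be the stabilizer of this axis, a virtually cyclic group. A small subgroup that has infinite intersection with $\widehat D$ contains a non-trivial power of $h$. It is then virtually cyclic and preserves the same axis. So $\widehat D$ is absorbing.
\end{proof}

\begin{lem}\label{lem:stable}
Let $E$ be absorbing in $V$. Let $V'$ be an amalgam $V*_DB$ or an HNN extension of $V$, and assume that the images of the edge group in $V$ avoid $E$. Then $E$ is absorbing in $V'$. Moreover, in $V'$ it is avoided by $B$, and by every subgroup of $V$ that avoids it in $V$.
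\end{lem}

\begin{proof}
Let $u$ be the vertex corresponding to $V$ in the Bass--Serre tree of $V'$. By hypothesis, an element of infinite order in $E$ fixes no edge at $u$, so $u$ is its only fixed point. Let $N$ be a small subgroup of $V'$ containing such an element $c$. If some $k\in N$ moved $u$, then $c$ and $kck^{-1}$ would generate a free group of rank two, by ping-pong. So $N\leqslant V$, and hence $N\leqslant E$.

For $g\in V'$, an element of infinite order in $gEg^{-1}$ fixes only $gu$. It therefore does not belong to $B$, and it belongs to $V$ only if $g\in V$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:tame}
If $A$ has a tame splitting, then so does every small extension $G$ of $A$. Consequently, every group in $\fK$ has a tame splitting.
\end{prop}

\begin{proof}
By Stallings' theorem, a finitely generated group with infinitely many ends has a tame splitting of depth $0$. So it suffices to prove the first assertion, which we do by induction on the depth $n$ of the splitting of $A$. Let $T$ be its tree and $E$ its edge group. Write $G=A*_CB$, or let $G$ be an HNN extension with stable letter $t$ and $tCt^{-1}=C'$.

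\medskip
\noindent{\bf Case 1:} $C$ fixes a vertex of $T$, and so does $C'$ in the HNN case.

After conjugating, these subgroups lie in vertex groups. Then $G$ is the fundamental group of a graph of groups obtained from that of $A$ by attaching one new edge, with group $C$. Collapsing the new edge gives a non-trivial splitting of $G$ over $E$. If $n=0$, this splitting is tame.

Let $n>0$, and use the notation $V,U,E'$ of the definition. Suppose that an end of the new edge is attached to $V$ along a subgroup which does not avoid $E$. That subgroup is conjugate into $E$. So we can slide this end across the old edge, and attach it to $U$ or to $E'$ instead. We may therefore assume that every end attached to $V$ is attached along a subgroup avoiding $E$.

After the collapse, the vertex group $V'$ coming from $V$ is either $V$ itself or a small extension of $V$ as in Lemma \ref{lem:stable}. By induction $V'$ has a tame splitting, and by the lemma $E$ is absorbing in $V'$. If the splitting of $G$ is an amalgam, we are done. If it is an HNN extension, the second associated subgroup is either $E'\leqslant V$, or the copy of $E$ in $U$. The latter occurs when the new edge joins $V$ to $U$, so that $V'=V*_CU$. In both cases this subgroup avoids $E$ in $V'$, again by the lemma. So the splitting is tame.

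\medskip
\noindent{\bf Case 2:} One of these subgroups, say $C$, fixes no vertex of $T$.

By Lemma \ref{lem:acyl}, $C$ lies in an absorbing subgroup $\widehat C$ of $A$. In the amalgam case,
$$G=A*_{\widehat C}(\widehat C*_CB).$$
This splitting is tame unless $B=C$, and then $G=A$. We have now dealt with all amalgams of $A$.

In the HNN case, suppose first that $C'$ is conjugate into $\widehat C$. Changing $t$, we may assume that $C'\leqslant\widehat C$, and then $G=A*_{\widehat C}(\widehat C*_C)$ is a tame splitting. Otherwise $C'$ avoids $\widehat C$. Let $D$ be a copy of $\widehat C$, and form $A'=A*_{C'}D$ by identifying $tct^{-1}\in C'$ with the copy of $c$, for each $c\in C$. Comparing presentations, $G$ is the HNN extension of $A'$ conjugating $\widehat C$ to $D$. The amalgam $A'$ has a tame splitting by what we have already proved. By Lemma \ref{lem:stable}, $\widehat C$ is absorbing in $A'$ and $D$ avoids it. So this splitting of $G$ is tame.
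\end{proof}

\subsection{Proof of the main theorem}

For a tame splitting of positive depth, we define half-spaces using the vertex $v$ with stabilizer $V$. In depth $0$ any vertex will do.

\begin{thm}\label{thm:halfspaces}
Let $G$ be a finitely generated group with a tame splitting, and let $S$ be a submonoid. Suppose that, for some $r$, any two half-spaces are joined by an $r$-path in $SB_r$. Then $S$ is a subgroup of finite index.
\end{thm}

\begin{proof}
Since $G$ permutes the half-spaces, the hypothesis also holds for every translate $gS$. So $S$ links the half-spaces in $G$. We show, by induction on the depth, that the conclusion holds whenever $S$ links the half-spaces in a subgroup $K\leqslant G$ with a tame splitting.

In depth $0$, Proposition \ref{prop:descent}(1) gives a finite cofinal set, and Lemma \ref{lem:finite} applies. In positive depth, Proposition \ref{prop:descent}(2) shows that $S$ links the left cosets of $E$ in $V$. The group $V$ has a tame splitting of smaller depth, and each half-space of that splitting contains a left coset of $E$ by Lemma \ref{lem:half}(2). So $S$ links the half-spaces in $V$, and the induction hypothesis applies.
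\end{proof}

We also need to compare half-spaces with the boundary of a relatively hyperbolic group. Call $\xi\in\partial G$ {\it generic} if it is not parabolic and is not fixed by an element of infinite order. All but countably many points are generic, and $\partial G$ is uncountable when $G$ is not virtually cyclic \cite{Bowditch}.

\begin{lem}\label{lem:boundary}
Let $G$ be a finitely generated relatively hyperbolic group with a tame splitting, and let $e$ be an edge of its tree. Each generic point belongs to exactly one of $\Lambda(\cC_e)$ and $\Lambda(\cC_{\bar e})$, and both sets contain generic points.
\end{lem}

\begin{proof}
The two sets cover $\partial G$, and by Lemma \ref{lem:half}(1) each can be translated into the other. So both contain generic points.

Suppose that $x_n\in\cC_e$ and $y_n\in\cC_{\bar e}$ converge to the same generic point $\xi$. Recall that $\partial G$ is the boundary of the proper hyperbolic graph obtained from a suitable Cayley graph by attaching a horoball to each peripheral coset \cite{GM}. Geodesics from $x_n$ to $y_n$ in this graph converge uniformly to $\xi$. Replace each passage through a horoball by a path in the corresponding coset, to obtain paths in the Cayley graph.

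Since $\xi$ is not parabolic, a given horoball meets only finitely many of the geodesics. The horoballs are uniformly quasiconvex, and each ball meets only finitely many of them. So the visual diameters of those met by the $n$-th geodesic tend to zero, and the new paths also converge uniformly to $\xi$. By \eqref{eq:wall} they all meet the $1$-wall $W_e=\gen cF$. Thus $\xi\in\Lambda(\gen c)$. Then $c$ has infinite order and fixes $\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S\cup\{1\}$ is a non-trivial subgroup, then $1\in S$. So we may replace $S$ by $S\cup\{1\}$ and assume that it is a monoid. Fix a tame splitting of $G$, given by Proposition \ref{prop:tame}, and let $T$ be its tree. Theorem \ref{thm:halfspaces} has the following consequence.
\begin{quote}
$(*)$ A coarsely connected submonoid that meets every half-space is a subgroup of finite index.
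\end{quote}

To show 1, note that $H$ is coarsely connected, so it misses a half-space by $(*)$. By Lemma \ref{lem:half}(2), every half-space contains a left coset of $H$. By Theorem \ref{thm:halfspaces}, there are two half-spaces which no $r$-path in $SB_r$ joins. Take one coset in each.

To show 2, it is enough by $(*)$ to check that $S$ meets an arbitrary half-space $\cC_e$.

(a) Choose $g$ with $g\cC_{\bar e}\subseteq\cC_e$, and write $g=st^{-1}$ with $s,t\in S$. Either $t$ or $s=gt$ lies in $\cC_e$.

(b) Let $h$ be loxodromic on $T$. By Lemma \ref{lem:half}(2), some coset $k\gen h$ lies in $\cC_e$. Both ends of the axis of $khk^{-1}$ are then ends of $T_e$, so $kh^nk^{-1}\in\cC_e$ whenever $|n|$ is large. The semigroup $S$ contains such a power.

(c) Let $x$ belong to the conjugacy class. The kernel of the action on $T$ is finite, so $x$ acts non-trivially. As $T$ has no leaves and more than two ends, $x$ moves an end. A small half-tree $T_f$ around that end satisfies $x^{\pm1}T_f\subseteq T_{\bar f}$. Shrinking $T_e$, assume that $v\notin T_e$, and choose $g$ with $gT_{\bar f}\subseteq T_e$. Then $g^{-1}v\in T_f$, so $gx^{\pm1}g^{-1}v\in T_e$. One of the elements $gx^{\pm1}g^{-1}$ belongs to $S$.

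(d) By Lemma \ref{lem:boundary}, some point of $\partial G$ lies outside $\Lambda(\cC_{\bar e})$. So $S$ is not contained in $\cC_{\bar e}$.
\end{proof}

\subsection{Application to limit groups}

The following argument is adapted from \cite[Section 6]{AABR}. We use three facts recorded there. Groups in $\fH$ are torsion-free. Their maximal abelian subgroups are malnormal. Finally, if a finitely generated group acts cocompactly on a tree with finitely generated edge stabilizers, then its vertex stabilizers are finitely generated.

\begin{prop}\label{prop:H}
The family $\fH$ is contained in $\fK$.
\end{prop}

\begin{proof}
We show, by induction on the construction of $G\in\fH$, that every non-abelian finitely generated subgroup $K\leqslant G$ lies in $\fK$. This is clear for free groups, and it passes to subgroups. So let $G$ be $L_1*L_2$ or $L*_CA$, and assume the statement for $L_1$, $L_2$ and $L$.

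If $K$ fixes a vertex of the Bass--Serre tree, we are done. Otherwise $K$ acts cocompactly on its minimal subtree $T$. If an edge of $T$ has trivial stabilizer in $K$, then $K$ splits over the trivial group. Being torsion-free and not cyclic, it has infinitely many ends.

In the remaining case $G=L*_CA$, and $C$ is maximal abelian in $L$, hence malnormal. Take a vertex $u$ of $T$ corresponding to a conjugate of $L$, and two distinct edges of $T$ at $u$. By malnormality, non-trivial elements stabilizing one edge and the other do not commute. So $K_u$ is non-abelian and finitely generated, and it lies in $\fK$ by induction. As the edge groups are cyclic, $K\in\fK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Clearly (i) implies (ii) and (iii). For the converses we may assume that $1\in S$. Let $S$ be $r$-connected, and let $K$ be the subgroup it generates. Then $K$ is generated by $K\cap B_r$. So it is a non-abelian limit group, and $S$ is coarsely connected in its word metric. Finitely generated subgroups of limit groups are relatively quasiconvex \cite[Section 4]{Dahmani}, so $K$ is relatively hyperbolic with Bowditch boundary $\Lambda(K)$. We work in $K$ from now on.

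If (ii) holds, then $K=SS^{-1}$, and (i) follows from case (a) of Theorem \ref{thm:main}.

It remains to show that (iii) implies (ii). Let $T$ be the tree of a tame splitting of $K$. By Lemma \ref{lem:boundary}, a generic point $\xi$ orients each edge of $T$ towards the half-space that accumulates at $\xi$. No two of the chosen half-spaces are disjoint, so all the edges point towards one vertex or end $p(\xi)$. The map $p$ is equivariant.

Stabilizers of boundary points are abelian, so two non-commuting elements of $S^{-1}$ have disjoint fixed sets. By ping-pong, $\Lambda(S^{-1})$ is uncountable. Its set of generic points is therefore non-empty, and $S^{-1}$ maps this set into itself. If $p$ were constant on it, then $S$, and hence $K$, would fix a vertex or an end of $T$. So there are generic points $\xi,\xi'\in\Lambda(S^{-1})$ that orient some edge $e$ in opposite ways.

Let $s\in S$. By (iii), and because $S^{-1}\subseteq sS^{-1}$, we have
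$$\Lambda(sS)\supseteq\Lambda(sS^{-1})\supseteq\Lambda(S^{-1})\ni\xi,\xi'.$$
So the $r$-connected set $sS$ meets both $\cC_e$ and $\cC_{\bar e}$. By \eqref{eq:wall} it meets the $r$-wall $W_e$. Lemma \ref{lem:cyclic}(1) now shows that $S$ is Ore.
\end{proof}

\section{Two examples}\label{sec:examples}

The semigroup in the first example is a superlevel set of a quasimorphism. The connectivity of such sets was studied by Heuer and Kielak \cite{HK}, and the function $\psi$ below is modelled on the Rademacher function of the modular group.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $F=\gen{a\mid a^3}*\gen{b\mid b^4}$, let $U=\gen{a,bab^{-1}}\cong\Z/3*\Z/3$, and consider the HNN extension
$$\Gamma=\gen{F,c\mid cu=uc\text{ for }u\in U}.$$
For $f\in F$, let $\psi(f)$ be the number of syllables $a$ minus the number of syllables $a^{-1}$ in the normal form of $f$. If $g\in\Gamma$ has image $(f,n)$ under the natural map to $F\times\Z$, put $\phi(g)=\psi(f)+n$. Then
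$$|\phi(gh)-\phi(g)-\phi(h)|\leq3,\qquad\phi(gb)=\phi(g),\qquad\phi(gc)=\phi(g)+1.$$
So $\Sigma=\{g\in\Gamma\mid\phi(g)\geq3\}$ is a subsemigroup that does not contain $1$. For each $g$, it contains $gc^n$ for all large $n$.

We claim that $\Sigma$ is connected in the Cayley graph for $a,b,c$. Let $[g]$ be the component of $\Sigma$ containing $gc^n$ for large $n$. If $g\in\Sigma$, then $g\in[g]$. Clearly $[gc]=[g]$. We also have $[gu]=[g]$ for $u\in U$, because $guc^n=gc^nu$ and a ball of fixed radius about $gc^n$ lies in $\Sigma$ when $n$ is large.

Call $g$ {\it good} if $[g]=[gb^{-1}]$. Every element of $\Sigma$ is good. If $hb$, $hb^2$ and $hb^3$ are good, then
$$[h]=[hb]=[hb^2]=[hb^3]=[hb^{-1}],$$
so $h$ is good. If $ga$ is good, then
$$[g]=[ga]=[gab^{-1}]=[gb^{-1}(bab^{-1})]=[gb^{-1}],$$
so $g$ is good. Hence $g$ is good as soon as $gab$, $gab^2$ and $gab^3$ are. For any $i_1,\dots,i_k\in\{1,2,3\}$ we have
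$$\phi(g\,ab^{i_1}\cdots ab^{i_k})\geq\phi(g)+k-3.$$
When $k$ is large all these elements lie in $\Sigma$, so they are good. By downward induction on $k$, $g$ is good. Thus $[g]$ is unchanged by right multiplication by each generator. It is therefore independent of $g$, which proves the claim.

Now let $G$ be the kernel of $\Gamma\to F\to\Z/3\times\Z/4$, where the first map kills $c$. It has index $12$ and contains $c$. The group $F_0=F\cap G$ is free of rank six. The group $U\cap G$ has index three in $U$ and is free of rank two. The action on the Bass--Serre tree of $\Gamma$ presents $G$ as a graph of groups with one vertex group $F_0$ and four edge groups conjugate to $U\cap G$. So $G$ has a presentation with ten generators and eight relations. The first $\ell^2$-Betti number of a finitely presented group is at least its deficiency minus one \cite[Chapter 7]{Luck}, so it is positive for $G$. The kernel of $G\to F_0$ acts freely on the tree. Hence $G$ is an extension of a free group by a free group, and is left-orderable.

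Finally, let $S=\Sigma\cap G$. For $g\in G$ and large $n$, both $gc^n$ and $c^n$ lie in $S$. So $SS^{-1}=G$, and $S$ meets every left coset of $\gen c$ in $G$. Choose a finite transversal $Y$ for $G$ in $\Gamma$ and an integer $m$ with $m+\phi(y)\geq3$ for all $y\in Y$. If $s\in\Sigma$, then $sc^my\in\Sigma$ for all $y\in Y$, and one of these elements lies in $G$. So $S$ is at finite Hausdorff distance from $\Sigma$, and is coarsely connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:index}]
Let
$$G=\gen{a,b,z\mid aza^{-1}=z^{-1},\ bzb^{-1}=z}=\gen z\rtimes F_2,$$
which is left-orderable. Suppose that $P$ is a coarsely connected positive cone. Replacing $z$ by its inverse if needed, we may assume that $z\in P$. The image of $P$ in $F_2$ is a coarsely connected subsemigroup that contains $g$ or $g^{-1}$ for every $g$. By case (b) of Theorem \ref{thm:main} it is a subgroup, so it is all of $F_2$. Thus $P$ contains $az^n$ and $a^{-1}z^m$ for some $n$ and $m$. It then contains
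$$az^n\,z^k\,a^{-1}z^m=z^{m-n-k}$$
for every $k\geq0$, which contradicts $z\in P$. So $G$ is Hucha.

The centralizer of $z$ has index two and is isomorphic to $F_3\times\Z$. Order it lexicographically, comparing the $\Z$-coordinates first. The centre is then unbounded in both directions, so the positive cone is coarsely connected by \cite[Lemma 4.14]{AABR}. Hence this subgroup is not Hucha.
\end{proof}

\end{document}
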